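\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\m}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\sF}{\mathscr F}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\OL}{\mathcal O_L}
\newcommand{\bK}{\overline K}
\newcommand{\bF}{\overline F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ot}{\otimes}
\newcommand{\cc}{\mathrm{CC}}
\newcommand{\kcc}{\mathrm{KCC}}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\spec}{Spec}
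\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Kato's and Abbes--Saito's characteristic cycles]{A short proof of the equality of Kato's and Abbes--Saito's characteristic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Hu proved that the characteristic cycles of Kato and of Abbes--Saito agree for Galois extensions of type (II), and thereby expressed the Deligne--Kato formula for nearby cycles in terms of Abbes--Saito's theory. We give a short proof of this equality, based on the lemmas of Hensel and Schur. The proof is the same in equal and in mixed characteristic, and it allows $p$ to be a uniformizer.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
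Let $S$ be an excellent henselian trait whose residue field is algebraically closed of characteristic $p>0$, with closed point $s$ and generic point $\eta$. Let $H$ be the henselization of a smooth $S$-curve at a closed point $x$ above $s$, $j:U\to H_\eta$ a dense open immersion, and $\sF$ a local system on $U$ with coefficients in a finite field of characteristic different from $p$. The Deligne--Kato formula writes the Euler characteristic of the nearby cycles of $\sF$ as a difference
\begin{equation*}
\dim\Psi^0_x(j_!\sF)-\dim\Psi^1_x(j_!\sF)=\varphi(s)-\varphi(\eta).
\end{equation*}
The term $\varphi(\eta)$ involves only ranks and classical Swan conductors. So does $\varphi(s)$ in the case treated by Deligne, where $\sF$ is unramified along the special fiber (\cite{lau} 5.1.1). In general $\varphi(s)$ measures ramification over a field with imperfect residue field. Kato defined it in \cite{kato1}, and again in \cite{kato2} by means of his Swan conductor with differential values. Hu \cite{hu} showed that it can be read off from the ramification theory of Abbes and Saito \cite{as1,as2}. His result rests on a local comparison theorem, which is the subject of this article.

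\subsection{}
Let $K$ be a complete discrete valuation field whose residue field $F$ is finitely generated over a perfect field of characteristic $p$. Let $L/K$ be a finite Galois extension of type (II): its ramification index is one and its residue extension is purely inseparable and monogenic. Let $\Lambda$ be a field of characteristic different from $p$, $\psi:\F_p\to\Lambda^\times$ a non-trivial character, and $M$ a representation of $G=\gal(L/K)$ over $\Lambda$. Once a uniformizer is fixed, two products of differential forms are attached to $M$. Kato's characteristic cycle \eqref{kcc} comes from a sum over $G$ weighted by the character of $M$. Abbes--Saito's characteristic cycle \eqref{cc} is the product of the refined Swan conductors of the central characters of $M$. We prove the equality (\ref{main}, \ref{general})
\begin{equation}\label{intro main}
\cc_\psi(M)=\kcc_{\psi(1)}(M).
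\end{equation}
This is the main result of (\cite{hu} 10.4, 10.7), where $p$ is assumed not to be a uniformizer of $K$. We do not need this assumption. We also obtain Hu's explicit formula for the refined Swan conductor (\ref{rsw theorem}). The equality \eqref{intro main} has since been used by Bah to study the variation of Swan conductors on rigid discs \cite{bah}.

\subsection{}
The refined Swan conductor is defined by an \'etale covering of a logarithmic tangent space. Hu first determines the non-logarithmic analogue of this covering, separately in equal and in mixed characteristic (\cite{hu} \S\S6--8). This requires an estimate for the coefficients of a minimal polynomial, a special treatment of the conductor $2$ and, in mixed characteristic, liftings of the elements of $G$. He then passes to the logarithmic theory (\cite{hu} \S9). Finally he writes an irreducible representation as an induced one and applies Kato's induction formula (\cite{hu} \S10).

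Kato and Saito later gave a shorter computation of the refined Swan conductor when $F$ is a function field in one variable (\cite{ks} \S4). It also goes through the non-logarithmic theory: they compute the covering attached to the minimal polynomial, viewed as an endomorphism of the affine line, and use a lemma comparing the coverings attached to two presentations of $\OL$. A description of the non-logarithmic covering for monogenic extensions is also given in (\cite{sa3} 3.3.1).

\subsection{}
Our proof runs as follows. Write $\OL=\OK[h]$, and let $f$ be the minimal polynomial of $h$, with reduction $T^q-\bar a$. We may assume that $M$ is irreducible and faithful. By Schur's lemma, the last lower ramification group of $G$ is then generated by an element $\tau$ acting as the scalar $\psi(1)$. We show that both sides of \eqref{intro main} are given by the $(\dim M)$-th power of
\begin{equation}\label{intro form}
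\lambda=\frac{d\bar a}{f'(h)(h-\tau h)}.
\end{equation}

On Abbes--Saito's side, we work in the logarithmic dilatation from the start. There a coefficient of $f$ varies, to first order, by the differential of its residue class, so only the constant coefficient varies. Hensel's lemma then splits the deformed polynomial over the Artin--Schreier covering $y^p-y=\lambda$. This one fact gives the conductor, the last upper ramification group and the refined Swan conductor (\ref{key}). No non-logarithmic covering appears, and no automorphism has to be lifted. On Kato's side, the traces cancel on every non-trivial coset of $\langle\tau\rangle$, whatever the dimension of $M$ (\ref{kato side}). So no induction from subgroups is needed.

\subsection{}
The proof of \eqref{intro main} uses only the definitions of the two theories, which we recall, and standard algebra. Several of its elementary ingredients are known, and we include their proofs. The congruence \eqref{as form}, with the denominator of \eqref{intro form}, is taken from (\cite{ks} 4.6); it is a special case of (\cite{hu} 5.4). Lemma \ref{quotient} is Kato's (\cite{kato2} 1.9), and we prove it by Tate's argument (\cite{serre1} IV, Prop.~3). The cancellation on cosets is used for characters of degree one in (\cite{hu} 10.2). Our contribution is the direct logarithmic argument of \ref{key}, together with the remark that this cancellation makes induction unnecessary. For the two consequences of \eqref{intro main}, namely the rationality of $\cc_\psi(M)$ over $F$ and the formula for nearby cycles, we quote the same theorems of Kato as Hu does.

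\subsection{}
The definitions are recalled in \S3 and \S4. In \S5 we prove two lemmas on extensions of type (II) and state the formula for the refined Swan conductor, which is proved in \S6. The characteristic cycles are compared in \S7, and \S8 records the application to nearby cycles.

\section{Notation}

\subsection{}\label{notation}
Throughout, $K$ is a complete discrete valuation field with ring of integers $\OK$, maximal ideal $\m_K$ and a fixed uniformizer $\pi$. Its residue field $F$ is finitely generated over a perfect field $F_0$ of characteristic $p>0$. Finite separable extensions of $K$ are taken inside a separable closure $\bK$, and $G_K=\gal(\bK/K)$. We write $v$ for the valuation of $\bK$ with $v(\pi)=1$, and $\cO_{\bK}$, $\m_{\bK}$, $\bF$ for its valuation ring, maximal ideal and residue field. The conditions $v\geqslant r$ and $v>r$ define the subgroups $\m^r_{\bK}$ and $\m^{r+}_{\bK}$ of $\bK$. Over $\cO_{\bK}$, \emph{reduction} means reduction modulo $\m_{\bK}$.

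\subsection{}
We fix a field $\Lambda$ of characteristic different from $p$, possibly zero, and a non-trivial character $\psi:\F_p\to\Lambda^\times$. Representations are finite dimensional over $\Lambda$. Both characteristic cycles are defined after extending scalars, so in \S\S3--7 we take $\Lambda$ algebraically closed.

\section{Kato's Swan conductor and characteristic cycle}

\subsection{}\label{type}
Let $L/K$ be a finite Galois extension of type (II), of group $G$ and degree $q>1$, and let $E$ be the residue field of $L$. Then $q=[E:F]$ is a power of $p$. Choose $h\in\OL$ with $E=F(\bar h)$, so that $\OL=\OK[h]$, and put $\bar a=\bar h^q\in F$. The minimal polynomial $f\in\OK[T]$ of $h$ reduces to $T^q-\bar a$. This polynomial is irreducible, so $\bar a\notin F^p$ and $d\bar a\neq0$ in $\Omega^1_F$.

The $p$-group $G$ acts trivially on $E$. It is therefore a quotient of the wild inertia subgroup of $G_K$, and
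\begin{equation}\label{trivial action}
\sigma(x)/x\equiv1\pmod\pi\qquad(\sigma\in G,\ x\in L^\times).
\end{equation}

\subsection{}
We write the group $R_L=L^\times/(1+\m_L)$ additively and denote by $[x]$ the class of $x$. It is the direct sum of $E^\times$ and of the infinite cyclic group generated by $[\pi]$. Kato's group $S_{L/K}$ is the direct sum of $R_L$ and of an infinite cyclic group with generator $[d\bar h]$. In this group one puts $[d\bar a]=q[d\bar h]$.

Let $\widetilde\Z$ be the ring of algebraic integers. It is faithfully flat over $\Z$, so $S_{L/K}$ embeds in $S_{L/K}\ot\widetilde\Z$. We fix an isomorphism between the groups of roots of unity of $p$-power order in $\Lambda$ and in $\widetilde\Z$, and let $\xi\in\widetilde\Z$ correspond to $\psi(1)$. For a representation $M$ of $G$, let $\tr_M(\sigma)$ be the sum, taken in $\widetilde\Z$, of the eigenvalues of $\sigma$. This is the character of $M$ if $\Lambda$ has characteristic zero. Otherwise it is the character of the lifting of $M$ to characteristic zero (\cite{serre2} 15.5, 18.1), as prescribed in (\cite{kato2} 3.16).

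\subsection{}\label{def kcc}
Put $m=\dim M/M^G$ and $\varepsilon(\xi)=\sum_{i\in\F_p^\times}[i]\ot\xi^i$. The \emph{Swan conductor with differential values} of $M$ is (\cite{kato2} \S3)
\begin{equation*}
\sw_\xi(M)=\sum_{\sigma\neq1}\big([h-\sigma h]-[d\bar h]\big)\ot\big(\dim M-\tr_M(\sigma)\big)+m\,\varepsilon(\xi).
\end{equation*}
Since $\sum_\sigma(\dim M-\tr_M(\sigma))=qm$, we have $\sw_\xi(M)=\Delta(M)-m[d\bar a]$, where
\begin{equation}\label{Delta}
\Delta(M)=\sum_{\sigma\neq1}[h-\sigma h]\ot\big(\dim M-\tr_M(\sigma)\big)+m\,\varepsilon(\xi)\in R_L\ot\widetilde\Z.
\end{equation}
The element $\Delta(M)$ lies in $R_L$, as the proof of \ref{main} will show. Write it as $w[\pi]+[b]$, with $w\in\Z$ and $b\in E^\times$. \emph{Kato's characteristic cycle} is what remains of $-\sw_\xi(M)$ when the power of $\pi$ is removed:
\begin{equation}\label{kcc}
\kcc_{\psi(1)}(M)=b^{-1}(d\bar a)^{\ot m}\in(\Omega^1_F\ot_FE)^{\ot m}.
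\end{equation}
This is the normalization used in the proof of (\cite{hu} 10.4); the exponent $-1$ is missing from formula (3.17.1) there.

\section{Abbes--Saito's refined Swan conductor and characteristic cycle}

\subsection{}\label{def rsw}
Let $G^r_{K,\log}\supset G^{r+}_{K,\log}$ be the logarithmic ramification subgroups of $G_K$, for a rational number $r>0$, and let $\gr^r_{\log}G_K$ be their quotient \cite{as1}. Their images in a finite quotient $G$ of $G_K$ are denoted by $G^r_{\log}$ and $G^{r+}_{\log}$. Let $\Omega^1_F(\log)=\Omega^1_F\oplus F\,d\log\pi$. We regard
\begin{equation*}
\Theta^{(r)}=\Hom_F\big(\Omega^1_F(\log),\m^r_{\bK}/\m^{r+}_{\bK}\big)
\end{equation*}
as an affine space over $\bF$. Its linear forms are the elements $\lambda$ of $\Omega^1_F(\log)\ot_F\m^{-r}_{\bK}/\m^{-r+}_{\bK}$. The fiber at $0$ of the covering $y^p-y=\lambda$ is $\F_p$, and $\pi_1(\Theta^{(r)},0)$ acts on it by translations. This defines a character $\chi_\lambda:\pi_1(\Theta^{(r)},0)\to\F_p$, which is surjective if $\lambda\neq0$.

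Abbes and Saito construct a canonical surjection (\cite{as2} 5.12)
\begin{equation}\label{can}
\pi_1(\Theta^{(r)},0)\to\gr^r_{\log}G_K.
\end{equation}
Its target is abelian and killed by $p$, and every character $\chi:\gr^r_{\log}G_K\to\F_p$ pulls back to $\chi_\lambda$ for a unique $\lambda$ (\cite{sa1} 1.24, \cite{sa2} Th.~2). This $\lambda$ is the \emph{refined Swan conductor} $\rsw(\chi)$.

In \ref{charts}--\ref{covering} we recall the construction of \eqref{can} for an integer $r$. We use its formulation in terms of schemes, given in (\cite{sa1} \S1) in characteristic $p$ and in (\cite{sa2} \S1) in characteristic zero.

\subsection{}\label{charts}
Let $W$ be $F_0$ if $K$ has characteristic $p$, and the ring of Witt vectors of $F_0$ otherwise. By a \emph{chart} of $K$ we mean a smooth $W$-algebra $A$, an element $t\in A$ defining a divisor smooth over $W$, and a $W$-homomorphism $\iota:A\to\OK$ with $\iota(t)=\pi$, such that $\fp=\iota^{-1}(\m_K)$ is a generic point of $\spec A/(p,t)$ with residue field $F$.

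To obtain one, take a smooth $W$-algebra $A_0$ such that $A_0/pA_0$ is a domain with fraction field $F$, lift $A_0\to F$ to $\OK$, and put $A=A_0[t]$. A chart may be shrunk by inverting an element outside $\fp$. The ring $\iota(A_\fp)$ is dense in $\OK$, because it contains $\pi$ and maps onto $F$.

Let $L/K$ be a finite Galois extension of group $G$ and ramification index one. A \emph{chart} of $L/K$ consists of a chart of $K$, a finite flat $A$-algebra $B$, and an isomorphism $B\ot_A\OK\simeq\OL$ for which $(B,t,B\to\OL)$ is a chart of $L$.

\subsection{}\label{dilatation}
Fix a chart of $L/K$ and an integer $r\geqslant1$. Let $A^\sim=(A\ot_W\OK)[U^{\pm1}]/(t-\pi U)$, and let $I$ be the kernel of the map $A^\sim\to\OK$ given by $\iota$ and $U\mapsto1$. The logarithmic dilatation
\begin{equation*}
\cR=A^\sim[I/\pi^r]\ot_{\OK}\cO_{\bK}
\end{equation*}
is a smooth $\cO_{\bK}$-algebra, with an augmentation $e:\cR\to\cO_{\bK}$ that kills $I/\pi^r$. The canonical isomorphisms
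\begin{equation*}
I/I^2\ot_{\OK}F\simeq\Omega^1_{A/W}(\log t)\ot_AF\simeq\Omega^1_F(\log)
\end{equation*}
identify the reduction of $\spec\cR$ with $\Theta^{(r)}$, and that of $e$ with the origin. For $x\in A$, they send $x\ot1-1\ot\iota(x)$ to $dx$, and then to the differential of the residue class $\bar x\in F$ of $\iota(x)$. In other words,
\begin{equation}\label{taylor}
\frac{x\ot1-1\ot\iota(x)}{\pi^r}\in\cR\quad\text{reduces to the linear form}\quad d\bar x\ot\pi^{-r}.
\end{equation}
In particular this form vanishes if $\bar x=0$. For $x=t$, this reflects the relation $t-\pi=\pi(U-1)\in\pi I$, which is special to the logarithmic construction.

\subsection{}\label{covering}
Let $C$ be the integral closure of $\cR$ in $B\ot_A\cR[1/\pi]$, and let $X\to\Theta^{(r)}$ be the reduction of $\spec C\to\spec\cR$. Then $G^{r+}_{\log}=1$ if and only if $X$ is finite \'etale over $\Theta^{(r)}$, and in this case $X$ does not depend on the chart (\cite{as2} \S5.1 and 5.10; see \cite{sa2} \S1).

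Assume that this holds. Each $\sigma\in G=\Hom_K(L,\bK)$ defines a homomorphism $C\to\cO_{\bK}$ extending $e$. Taking reductions identifies $G$ with the fiber of $X$ at $0$. The map \eqref{can} is defined by requiring the monodromy action on such fibers to agree with the Galois action. Thus the composite
\begin{equation}\label{monodromy}
\pi_1(\Theta^{(r)},0)\twoheadrightarrow\gr^r_{\log}G_K\twoheadrightarrow G^r_{\log}\subset G
\end{equation}
sends $\gamma$ to the point $\gamma\cdot1$ of the fiber $G$.

\subsection{}
Let $M$ be a representation of a finite quotient of $G_K$, and let $P\subset G_K$ be the wild inertia subgroup. For $r>0$ and a non-trivial character $\chi:\gr^r_{\log}G_K\to\F_p$, let $M^{(r)}_\chi$ be the subspace on which $G^r_{K,\log}$ acts through $\psi\circ\chi$. Then $M=M^P\oplus\bigoplus_{r,\chi}M^{(r)}_\chi$ (\cite{katz} 1.1, \cite{as3} 6.7). The numbers $r$ and the characters $\chi$ which occur are the positive \emph{slopes} and the \emph{central characters} of $M$. \emph{Abbes--Saito's characteristic cycle} is
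\begin{equation}\label{cc}
\cc_\psi(M)=\bigotimes_{r,\chi}\big(\pi^r\rsw(\chi)\big)^{\ot\dim M^{(r)}_\chi}\in\big(\Omega^1_F(\log)\ot_F\bF\big)^{\ot\dim M/M^P}.
\end{equation}
In our situation the slopes will be integers and the factors will be collinear, so this involves no choice of roots of $\pi$ or of an ordering.

\section{Extensions of type (II)}

\subsection{}\label{def Z}
We return to the notation of \ref{type}, and put
\begin{equation*}
\rho=\max_{\sigma\neq1}v(\sigma h-h),\qquad Z=\{\sigma\in G\,;\,v(\sigma h-h)\geqslant\rho\},\qquad c=\rho+v(f'(h)).
\end{equation*}
The numbers $\rho$ and $c$ are positive integers. The set $Z$ is the kernel of the action of $G$ on $\OL/\pi^\rho\OL$, and is a non-trivial subgroup.

\begin{lemma}[cf. \cite{hu} 5.3]\label{center}
\begin{itemize}
\item[(i)] The group $Z$ is central in $G$, and $z\mapsto zh-h$ is an injective homomorphism $Z\to\pi^\rho\OL/\pi^{\rho+1}\OL$. In particular, $Z$ is killed by $p$.
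\item[(ii)] For $\sigma\in G-Z$ and $z\in Z$, we have $[h-\sigma zh]=[h-\sigma h]$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\sigma\in G$ and $z\in Z$, the $\OK$-linear operators $\sigma-1$ and $z-1$ map $\OL$ into $\pi\OL$ and $\pi^\rho\OL$ respectively. Their product, in either order, vanishes modulo $\pi^{\rho+1}$. Hence
\begin{equation*}
\sigma zh-h\equiv(\sigma h-h)+(zh-h)\equiv z\sigma h-h\pmod{\pi^{\rho+1}}.
\end{equation*}
All the assertions follow, since distinct conjugates of $h$ are distinct modulo $\pi^{\rho+1}$.
\end{proof}

\begin{lemma}[cf. \cite{kato2} 1.9]\label{quotient}
Let $N\neq G$ be a normal subgroup, $L'=L^N$ and $h'=\prod_{\nu\in N}\nu h$. Then $L'/K$ is of type (II), with residue field $F(\bar h')$, and $(\bar h')^{[L':K]}=\bar a$. For $\sigma\in G-N$, we have
\begin{equation}\label{tate}
[h'-\sigma h']=\sum_{\nu\in N}[h-\sigma\nu h]\quad\text{in }R_L.
\end{equation}
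\end{lemma}

\begin{proof}
Let $n=\sharp N$. The element $\bar h'=\bar h^n$ has degree $q/n=[L':K]$ over $F$. This gives the first assertions, and $\cO_{L'}=\OK[h']$. The polynomial $g=\prod_{\nu\in N}(T-\nu h)$ reduces to $T^n-\bar h'$, so $g=T^n-h'+\pi g_1$ with $g_1\in\cO_{L'}[T]$. The coefficients of $\sigma g_1-g_1$ are divisible by $h'-\sigma h'$. Therefore
\begin{equation*}
\prod_{\nu\in N}(h-\sigma\nu h)=(\sigma g-g)(h)\in(h'-\sigma h')(1+\pi\OL).\qedhere
\end{equation*}
\end{proof}

\begin{theorem}[cf. \cite{hu} 5.9]\label{rsw theorem}
We have $G^{c+}_{\log}=1$ and $G^c_{\log}=Z$. For every non-trivial character $\chi:Z\to\F_p$,
\begin{equation*}
\rsw(\chi)=d\bar a\ot\delta_\chi^{-1},\qquad\text{where}\quad\delta_\chi=\prod_{\sigma\in G-\ker\chi}(h-\sigma h)\prod_{z\in\chi^{-1}(1)}(h-zh).
\end{equation*}
\end{theorem}

We prove this in \ref{key} when $Z$ has order $p$, which is the only case needed in \S7. The general case is deduced in \ref{proof rsw}.

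\section{Computation of the refined Swan conductor}

\begin{proposition}\label{key}
Assume that $Z$ has order $p$. Let $\tau$ be a generator, and put $\delta=f'(h)(h-\tau h)$, an element of valuation $c$. Then $G^{c+}_{\log}=1$ and $G^c_{\log}=Z$, and the character $\tau^i\mapsto i$ has refined Swan conductor $\lambda=d\bar a\ot\delta^{-1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a chart.} Take a chart $(A,t,\iota)$ of $K$. By Hensel's lemma, a monic polynomial of degree $q$ close enough to $f$ has a root in $\OL$ congruent to $h$ modulo $\pi^{\rho+1}$. Replacing $h$ by this root changes neither $\bar a$ nor the classes $[h-\sigma h]$, and so does not change $\lambda$. Since $\iota(A_\fp)$ is dense in $\OK$, we may therefore assume, after shrinking $A$, that $f=\iota(\tilde f)$ for a monic polynomial $\tilde f\in A[T]$.

Put $B=A[T]/(\tilde f)$, so that $B\ot_A\OK\simeq\OL$ by $T\mapsto h$. There is a single prime $\fq$ of $B$ above $\fp$. It has residue field $E$ and is a generic point of $\spec B/(p,t)$. In $\Omega^1_{A[T]/W}\ot E$ we have $dt\neq0$. The linear map from this space to $\Omega^1_F\ot_FE$ given by $dT\mapsto0$ and $dx\mapsto d\bar x$ ($x\in A$) kills $dt$, and sends $d\tilde f$ to $-d\bar a\neq0$. So $dt$ and $d\tilde f$ are linearly independent. By the Jacobian criterion, $B$ and its divisor $t=0$ are smooth over $W$ at $\fq$. After shrinking $A$ again, we have a chart of $L/K$. We form $\cR$, $C$ and $X$ with this chart and $r=c$, and write $\Theta=\Theta^{(c)}$.

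\emph{Step 2: the equation near a root of $f$.} Put $\beta=\tau h-h$, so that $\delta=-\beta f'(h)$. For $\sigma\neq1$, the quotient $\beta/(\sigma h-h)$ is integral. It reduces to $0$ if $\sigma\notin Z$, and to $1/i$ if $\sigma=\tau^i$, by \ref{center}(i). Hence
\begin{equation}\label{as form}
\frac{f(h+\beta Y)}{\delta}=-Y\prod_{\sigma\neq1}\Big(1-\frac{\beta Y}{\sigma h-h}\Big)\equiv-Y\prod_{i\in\F_p^\times}\Big(1-\frac Yi\Big)=Y^p-Y
\end{equation}
modulo $\pi\OL[Y]$. Applying $\sigma\in G$ and using \eqref{trivial action}, we get the same congruence for $\delta^{-1}f(\sigma h+\beta Y)$.

Now apply \eqref{taylor} to the coefficients of $\tilde f$. As $f$ reduces to $T^q-\bar a$, the polynomial $(\tilde f-f)/\pi^c$ lies in $\cR[T]$ and reduces to $-d\bar a\ot\pi^{-c}$, which does not involve $T$. Consequently, for every $\sigma\in G$,
\begin{equation}\label{deformed}
\delta^{-1}\tilde f(\sigma h+\beta Y)\quad\text{lies in $\cR[Y]$ and reduces to}\quad Y^p-Y-\lambda.
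\end{equation}

\emph{Step 3: splitting.} Let $\Theta'\to\Theta$ be the covering $y^p-y=\lambda$. Lift $\lambda$ to $\tilde\lambda\in\cR$, and let $\cR'$ be the henselization of $\cR[y]/(y^p-y-\tilde\lambda)$ along its reduction $\Theta'$. The element $py^{p-1}-1$ is a unit of $\cR'$, so $\cR'$ is a filtered colimit of \'etale $\cR$-algebras. Integral closure commutes with smooth base change (\cite{stacks} Tag 03GG) and with filtered colimits. Hence $\cR'$ is integrally closed in $\cR'[1/\pi]$, and $C\ot_\cR\cR'$ is its integral closure in $\cR'[1/\pi][T]/(\tilde f)$.

By \eqref{deformed} and Hensel's lemma (\cite{stacks} Tag 09XI), for every $\sigma\in G$ the polynomial $\tilde f$ has a root $x_\sigma\in\cR'$ such that
\begin{equation}\label{roots}
x_\sigma\equiv\sigma h+\beta y\pmod{\beta\m_{\bK}\cR'}.
\end{equation}
For $\sigma\neq\sigma'$, the element $\sigma h-\sigma'h$ divides $\beta$. So $x_\sigma-x_{\sigma'}$ lies in $(\sigma h-\sigma'h)(1+\m_{\bK}\cR')$ and is a unit of $\cR'[1/\pi]$. By the Chinese remainder theorem, evaluation at these $q$ roots gives an isomorphism
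\begin{equation*}
C\ot_\cR\cR'\simeq\prod_{\sigma\in G}\cR'.
\end{equation*}
Thus $X\times_\Theta\Theta'$ is a disjoint union of $q$ copies of $\Theta'$. By descent $X$ is finite \'etale over $\Theta$, and $G^{c+}_{\log}=1$ by \ref{covering}.

\emph{Step 4: monodromy.} The root $x_1$ defines a homomorphism $C\to\cR'$, and hence a $\Theta$-morphism $\phi:\Theta'\to X$. Since $\cO_{\bK}$ is henselian, the point $y=i\in\F_p$ of the fiber of $\Theta'$ at $0$ lifts to a homomorphism $\cR'\to\cO_{\bK}$ extending $e$. By \eqref{roots}, this homomorphism sends $x_1$ to a root of $f$ congruent to $h+i\beta$ modulo $\beta\m_{\bK}$. The only such root is $\tau^ih$, by \ref{center}(i). So $\phi(i)=\tau^i$. As $\phi$ commutes with monodromy, the map \eqref{monodromy} is
\begin{equation*}
\gamma\mapsto\gamma\cdot\phi(0)=\phi(\chi_\lambda(\gamma))=\tau^{\chi_\lambda(\gamma)}.
\end{equation*}
Since $\lambda\neq0$, its image $G^c_{\log}$ is $Z$, and the character $\tau^i\mapsto i$ pulls back to $\chi_\lambda$.
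\end{proof}

\subsection{}\label{proof rsw}
\emph{Proof of \ref{rsw theorem}.} The subgroup $N=\ker\chi$ is central in $G$, so \ref{quotient} applies to it. By \eqref{tate}, for $\sigma\notin N$ we have $v(h'-\sigma h')\leqslant\rho\cdot\sharp N$, with equality exactly when $\sigma\in Z$. Hence the subgroup that \ref{def Z} attaches to $L^N/K$ is $Z/N$, which has order $p$. By \eqref{tate} again, the element $\delta$ attached to its generator $\chi^{-1}(1)$ has class $[\delta_\chi]$. Its valuation is
\begin{equation*}
v(f'(h))-(\sharp N-1)\rho+\sharp N\cdot\rho=c.
\end{equation*}
Proposition \ref{key}, applied to $L^N/K$, shows that $G^{c+}_{\log}\subset N$ and $G^c_{\log}N=Z$. This holds for every hyperplane $N$ of the $\F_p$-vector space $Z$, so $G^{c+}_{\log}=1$ and $G^c_{\log}=Z$. The same proposition gives $\rsw(\chi)=d\bar a\ot\delta_\chi^{-1}$.\qed

\begin{remark}\label{signs}
By \ref{center}(i) and Wilson's theorem, $\delta_\chi$ has the same class in $R_L$ as
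\begin{equation*}
-\prod_{\sigma\in G-Z}(h-\sigma h)\prod_{z\in\chi^{-1}(1)}(h-zh)^p.
\end{equation*}
So \ref{rsw theorem} is the formula of (\cite{hu} 5.9), with $\bar a_0=\bar h^q$ as in (\cite{hu} 5.1, 10.2). The constant coefficient $a_0$ of $f$ actually reduces to $-\bar h^q$. In (\cite{hu} 7.4) this sign is offset by identifying $dx$ with $1\ot x-x\ot1$, the opposite of \eqref{taylor}. Reversing the identification \eqref{taylor} would amount to replacing $\psi$ by $\psi^{-1}$ in \eqref{cc}.
\end{remark}

\begin{remark}
The case where $p$ is a uniformizer does occur. Take $\pi=p=2$ and $L=K(h)$, where $h^2=a$ is a unit with $\bar a\notin F^2$. Then $\delta=4a$, so $c=2$ and the quadratic character has refined Swan conductor $d\log\bar a\ot4^{-1}$.
\end{remark}

\section{Comparison of the two characteristic cycles}

\begin{proposition}\label{kato side}
Under the assumptions of \ref{key}, let $M$ be a representation of $G$ on which $\tau$ acts as the scalar $\psi(1)$. Then $\Delta(M)=\dim M\cdot[\delta]$.
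\end{proposition}

\begin{proof}
Here $M^G=0$, so $m=\dim M$, and $\tr_M(\sigma\tau^i)=\xi^i\tr_M(\sigma)$. On a coset $\sigma Z\neq Z$, the traces thus add up to zero, while $[h-\sigma h]$ is constant by \ref{center}(ii). For $i\in\F_p^\times$, we have $[h-\tau^ih]=[i]+[h-\tau h]$ by \ref{center}(i). Therefore
\begin{equation*}
\sum_{\sigma\neq1}[h-\sigma h]\ot\tr_M(\sigma)=m\sum_{i\in\F_p^\times}\big([i]+[h-\tau h]\big)\ot\xi^i=m\,\varepsilon(\xi)-m[h-\tau h].
\end{equation*}
Since $\sum_{\sigma\neq1}[h-\sigma h]=[f'(h)]$, formula \eqref{Delta} gives $\Delta(M)=m[f'(h)]+m[h-\tau h]$.
\end{proof}

\begin{theorem}\label{main}
Let $L/K$ be a finite Galois extension of type (II) and $M$ a representation of its Galois group $G$. The slopes of $M$ are integers, the refined Swan conductors of its central characters are multiples of $d\bar a$, and
\begin{equation*}
\cc_\psi(M)=\kcc_{\psi(1)}(M).
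\end{equation*}
\end{theorem}

\begin{proof}
Both cycles turn direct sums into tensor products, and both equal $1$ for the trivial representation. Since $\sharp G$ is invertible in $\Lambda$, we may assume that $M$ is irreducible and non-trivial.

Let $N$ be the kernel of $M$, and replace $(L,h)$ by the pair $(L^N,h')$ of \ref{quotient}. This changes neither $\bar a$ nor the representation of $G_K$. It does not change $\Delta(M)$ either: in \eqref{Delta} the terms with $\sigma\in N$ vanish, and the others are grouped into cosets by \eqref{tate}. So we may also assume that $M$ is faithful.

By \ref{center}(i) and Schur's lemma, $Z$ then acts on $M$ through an injective character, with values in the $p$-th roots of unity. Hence $Z$ has order $p$, and it has a generator $\tau$ acting as $\psi(1)$. By \ref{key}, the only slope of $M$ is $c$, and its only central character has refined Swan conductor $d\bar a\ot\delta^{-1}$. By \ref{kato side}, $\Delta(M)=\dim M\cdot[\delta]$. If $b_0\in E^\times$ denotes the residue class of $\delta/\pi^c$, the definitions \eqref{cc} and \eqref{kcc} give
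\begin{equation*}
\cc_\psi(M)=(b_0^{-1}d\bar a)^{\ot\dim M}=\kcc_{\psi(1)}(M).\qedhere
\end{equation*}
\end{proof}

\subsection{}\label{unramified}
More generally, let $L/K$ be a finite Galois extension which is of type (II) over an unramified subextension $K'/K$, and let $M$ be a representation of $\gal(L/K)$. Kato's conductor and cycle of $M$ are by definition those of its restriction to $\gal(L/K')$. Kato's integrality theorem (\cite{kato2} 3.4, 3.15) asserts that this cycle lies in $(\Omega^1_F)^{\ot m}$, where $m=\dim M/M^P$.

\begin{corollary}\label{general}
In the situation of \ref{unramified}, we have $\cc_\psi(M)=\kcc_{\psi(1)}(M)$. In particular, $\cc_\psi(M)\in(\Omega^1_F)^{\ot m}$.
\end{corollary}

\begin{proof}
The groups $G^r_{K,\log}$ for $r>0$, the spaces $\Theta^{(r)}$ and the maps \eqref{can} are unchanged by a finite unramified extension of $K$ (\cite{sa1} 1.22, \cite{sa2} 3.1). So the equality is \ref{main} for $L/K'$. The last assertion then follows from Kato's integrality theorem.
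\end{proof}

\section{Application to nearby cycles on relative curves}

\subsection{}
Let $S$ be an excellent henselian trait with algebraically closed residue field $k$ of characteristic $p$. Let $s$ and $\eta$ be its closed and generic points, and $\bar\eta$ the spectrum of an algebraic closure of $\kappa(\eta)$. Consider a normal flat $S$-curve which is smooth away from a closed point $x$ of its special fiber, and let $H$ be its henselization at $x$. Let $\widetilde H_s$ be the normalization of $H_s$, and put $\delta_H=\dim_k(\cO_{\widetilde H_s}/\cO_{H_s})$. We now take $\Lambda$ finite. Let $j:U\to H_\eta$ be a dense open immersion and $\sF$ a locally constant constructible sheaf of $\Lambda$-modules on $U$. Put $\Psi^i_x(j_!\sF)=\mathrm H^i(H_{\bar\eta},j_!\sF)$.

By Epp's theorem (\cite{epp}, \cite{kato1} 6.3), the following holds after a finite extension of $S$, and we assume it. The sheaf $\sF$ becomes constant on a connected Galois \'etale covering $U'$ of $U$, the normalization $H'$ of $H$ in $U'$ is a scheme of the same kind as $H$, and the points of $H'_\eta-U'$ are separable over $\eta$.

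\subsection{}
Let $\fp$ be a generic point of $H_s$, $K_\fp$ the fraction field of $\widehat\cO_{H,\fp}$, and $\sF_\fp$ the representation of its Galois group defined by $\sF$. We take for $\pi$ a uniformizer of $S$. The extension of $K_\fp$ defined by $U'$ has ramification index one, because $H'_s$ is reduced. As $[\kappa(\fp):\kappa(\fp)^p]=p$, it is either unramified, in which case both cycles are $1$, or of type (II) over an unramified extension.

The field $\kappa(\fp)$ is separable algebraic over a function field in one variable over $k$. So $K_\fp$ is the completion of a union of finite unramified extensions of a field as in \ref{notation}. The extension defined by $U'$ descends to one of these, and we compute $\cc_\psi(\sF_\fp)$ there. By \ref{general}, it lies in a tensor power of $\Omega^1_{\kappa(\fp)}$.

The scheme $\widetilde H_s$ defines a normalized discrete valuation $\ord_\fp$ on $\kappa(\fp)$. We extend it to the tensor powers of $\Omega^1_{\kappa(\fp)}$ by giving order $0$ to the differential of a uniformizer. The inertia invariants of $\sF_\fp$ form a Galois representation $\overline\sF_\fp$ of $\kappa(\fp)$. With $\sw$ denoting the classical Swan conductor, we put, following (\cite{hu} \S1, \S11),
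\begin{align*}
\varphi(s)&=\sum_\fp\big(-\ord_\fp\cc_\psi(\sF_\fp)+\sw(\overline\sF_\fp)+\rank\overline\sF_\fp\big),\\
\varphi(\eta)&=\sum_{y\in H_{\bar\eta}-U_{\bar\eta}}\big(\sw_y(\sF)+\rank\sF\big).
\end{align*}

\begin{theorem}[Deligne, Kato; in this form \cite{hu} 11.9]
We have
\begin{equation*}
\dim\Psi^0_x(j_!\sF)-\dim\Psi^1_x(j_!\sF)=\varphi(s)-\varphi(\eta)-2\delta_H\rank\sF.
\end{equation*}
\end{theorem}

\begin{proof}
The deduction is Hu's. Kato proved this identity with $\kcc_{\psi(1)}(\sF_\fp)$ in place of $\cc_\psi(\sF_\fp)$ in the definition of $\varphi(s)$ (\cite{kato2} 4.4, 4.5), and the two cycles are equal by \ref{general}.
\end{proof}

\end{document}
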